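\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\m}[1]{\mathsf{#1}}
\newcommand{\xE}{\mathcal{E}}
\newcommand{\xM}{\mathcal{M}}
\newcommand{\xF}{\mathcal{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}

\title{The Expressive Power of Constrained Equational Theories\\
and the Bergstra--Tucker Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Logically constrained rewriting adds a built-in model to equational reasoning,
and Aoto, Nishida and Sch\"opf have given it an algebraic semantics. We ask
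which data types its finite theories specify, and whether the built-in model is
needed to specify them. Over the integers one obtains exactly the data types
with computably enumerable equality. Whether conditional equations with hidden
functions achieve the same without an auxiliary sort is a problem of Bergstra
and Tucker, and of Goncharov, from the 1980s. We solve it in the negative, in
two strong forms. First, we construct a data type with computably enumerable
equality that has no finite Horn specification, even with hidden functions,
hidden predicates and hidden finite sorts. Second, we construct one that has no
finite first-order specification with hidden functions. It follows that
unconditional constrained equations over the integers specify data types that
conditional ones cannot specify over bit-vectors, over dense orders, or over any
other computable $\omega$-saturated model.
\end{abstract}

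\section{Introduction}
\label{sec:intro}

A logically constrained term rewrite system~\cite{KN13} combines user-defined
symbols with an underlying model, such as the integers or the bit-vectors of a
given width. Its rules carry constraints that are evaluated in that model. Aoto,
Nishida and Sch\"opf~\cite{ANS24} developed the equational logic of these
systems. They introduced constrained equations (CEs), CE-theories and
CE-algebras, and they showed that a consistent CE-theory has a canonical term
model. A finite CE-theory is therefore a specification of a data type.

This raises a basic semantic question. Which data types have such a
specification, and what does the underlying model contribute? Built-in data are
usually motivated by convenience and by the availability of SMT solvers. One may
suspect that auxiliary functions and conditional equations could always do the
same job.

That suspicion is an old problem. A data type is \emph{semicomputable} if its
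true ground equations are computably enumerable (c.e.), as they must be if a
finite set of axioms is to generate them. Bergstra and Tucker~\cite{BT87} proved
that every computable data type has a finite equational specification with
hidden functions. They proved the same for semicomputable data types, at the
price of a hidden sort of natural numbers. They, and independently Goncharov,
asked whether that sort can be avoided (see~\cite{BT83,BT87,KM14}):
\begin{quote}
Does every semicomputable data type have a finite specification by equations, or
at least by conditional equations, with hidden functions but no hidden sorts,
under initial algebra semantics?
\end{quote}
For equations, Kasymov~\cite{Kas87} and Khoussainov~\cite{Kho98} found
counterexamples. Their method passes to finite quotients, which preserve
equations but do not preserve conditional equations. To our knowledge the
conditional case has remained open.

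In this paper we settle that case, and we derive the consequences for
CE-theories that are summarized in Figure~\ref{fig:overview}. Our contributions
are these.
\begin{enumerate}
\item We construct a semicomputable data type $V$ that is specified by no finite
set of Horn clauses with equality, whatever hidden functions, hidden predicates
and hidden finite sorts are used (Theorem~\ref{thm:horn}). Conditional equations
are a special case, so this solves the problem above.
\item We construct a semicomputable data type $W$, with one constant and two
unary operations, on which every computable operation is given by a term. It is
specified by no finite set of first-order sentences with hidden functions
(Theorem~\ref{thm:fo}). This is a second, independent solution.
\item We show that finite conditional CE-theories fail to specify some
semicomputable data type over every finite underlying model, and over every
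computable $\omega$-saturated one (Corollary~\ref{cor:finite} and
Theorem~\ref{thm:saturated}). Over $\ZZ$, $\QQ$ or $\RR$, unconditional CEs
specify all of them (Theorem~\ref{thm:positive}, which adapts the hidden sort
construction of~\cite{BT87}).
\end{enumerate}

\begin{figure}[t]
\centering
\small
\begin{tabular}{lllll}
\hline
underlying model & new built-in elements & axioms & answer & reference\\
\hline
$\ZZ$, $\QQ$, $\RR$ with $\pm1$, $<$ & none & unconditional & yes &
Theorem~\ref{thm:positive}\\
arbitrary & arbitrarily many & conditional & yes & Theorem~\ref{thm:positive}\\
finite & finitely many & conditional & no & Corollary~\ref{cor:finite}\\
computable, $\omega$-saturated & none & conditional & no &
Theorem~\ref{thm:saturated}\\
\hline
\end{tabular}
\caption{Do finite CE-theories specify every semicomputable data type?}
\label{fig:overview}
\end{figure}

Two consequences bear on the semantics of~\cite{ANS24}. A CE-algebra may contain
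built-in elements that are not values, a choice that was made there for the sake
of completeness. Over a finite model the same choice turns out to be necessary
for specifying $V$, and infinitely many such elements are required. Moreover,
expressive power depends on the underlying model and not only on its first-order
theory: two elementarily equivalent models can give different answers in
Figure~\ref{fig:overview}.

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:spec} defines
specifications over an underlying model and proves the positive results.
Sections~\ref{sec:horn} and~\ref{sec:fo} construct $V$ and $W$, and can be read
independently of each other. Section~\ref{sec:related} discusses earlier work,
and Section~\ref{sec:conclusion} lists the questions that remain. All proofs are
given in the main text.

\section{Preliminaries}
\label{sec:prelim}

We use standard notions from term rewriting~\cite{BN98}, computability
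theory~\cite{Soa87} and model theory~\cite{Hod93}.

Let $\Sigma$ be a finite set of function symbols over a single sort, the
\emph{data sort}. A \emph{data type} is a $\Sigma$-algebra $A$ in which every
element is the value $[t]$ of a ground term $t$. It is \emph{semicomputable} if
$\{(s,t) \mid [s]=[t]\}$ is c.e., and \emph{computable} if this set is
decidable. A total function $\Phi$ on tuples of ground terms \emph{tracks} an
operation $h\colon A^n\to A$ if
$[\Phi(t_1,\dots,t_n)]=h([t_1],\dots,[t_n])$ for all $t_1,\dots,t_n$. An
operation is \emph{computable} if a computable function tracks it. It is a
\emph{term operation} if it is defined by a $\Sigma$-term $p(z_1,\dots,z_n)$.

A \emph{Horn theory} $\Gamma$ is a set of universally quantified clauses
$B\Leftarrow B_1,\dots,B_n$ with $n\ge0$ over a finite many-sorted signature.
The atoms are equations or applications of predicate symbols. We assume that
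every sort has a ground term. The \emph{initial model} of $\Gamma$ consists of
the ground terms modulo provable equality, and exactly the provable ground atoms
hold in it. We say that $\Gamma$ \emph{specifies} $A$ if its signature contains
$\Sigma$ and the $\Sigma$-reduct of its initial model is isomorphic to $A$. The
sorts and symbols outside $\Sigma$ are \emph{hidden}. A hidden sort is
\emph{finite} if its carrier in the initial model is finite.

We recall the setting of~\cite{KN13,ANS24}. Sorts are divided into theory sorts
and term sorts, and function symbols into theory symbols and term symbols. An
\emph{underlying model} $\xM$ interprets the theory part. This part includes the
sort $\m{Bool}$, the connectives, and an equality test for each theory sort. Each
element of $\xM$ is named by exactly one constant called a \emph{value}. A
\emph{constraint} is a term of sort $\m{Bool}$ built from theory symbols and
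variables. A \emph{calculation step} replaces a theory symbol applied to values
by the resulting value. A CE has the form $\Pi X.\,s\approx t~[\varphi]$, where
the set $X$ of \emph{logical variables} consists of variables of theory sorts and
contains those of the constraint $\varphi$. Logical variables range over values
only. A \emph{CE-algebra} interprets the whole signature, and its theory part
extends $\xM$, possibly by new elements.

We call $\xM$ \emph{finite} if it has finitely many sorts, symbols and values.
It is \emph{computable} if these can be numbered, without repetitions, so that
sort declarations and calculation steps are computable. When we regard $\xM$ as
a first-order structure, its language consists of the theory symbols other than
values. It is \emph{$\omega$-saturated} if every finitely satisfiable set of
formulas with finitely many free variables and finitely many parameters is
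satisfiable in $\xM$.

\section{Specifications over an Underlying Model}
\label{sec:spec}

In this section we say what it means for a CE-theory to specify a data type. We
then describe two situations in which every semicomputable data type can be
specified.

\subsection{Conditional CE-Theories and Their Data Types}

To make our negative results stronger, we allow CEs to have equational premises.

\begin{definition}[conditional CE-theory]
A \emph{conditional CE} has the form
\[
\Pi X.\; s\approx t\;\Leftarrow\; s_1\approx t_1,\dots,s_n\approx t_n\quad[\varphi].
\]
It holds in a CE-algebra if the implication holds under every valuation that maps
$X$ to values and satisfies $\varphi$. For a set $\xE$ of conditional CEs, let
$\sim_\xE$ be the least congruence on ground terms that contains the calculation
steps and has the following property. If a ground substitution $\gamma$ maps the
set $X$ of a member of $\xE$ to values, $\varphi\gamma$ is true, and
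$s_i\gamma\sim_\xE t_i\gamma$ for all $i$, then $s\gamma\sim_\xE t\gamma$.
\end{definition}

Without premises, $\sim_\xE$ is the conversion relation of~\cite{ANS24} on ground
terms. By minimality, terms related by $\sim_\xE$ are equal in every CE-algebra
that satisfies $\xE$. We refer to this as \emph{soundness}.

\begin{definition}[specification]
Let $A$ be a data type over $\Sigma$. Let $\xE$ be a finite set of conditional
CEs over $\xM$, with the data sort as the only term sort and with finitely many
term symbols, which include $\Sigma$. Then $\xE$ \emph{weakly specifies} $A$ if
\begin{enumerate}
\item every ground term of the data sort is related by $\sim_\xE$ to a ground
$\Sigma$-term,
\item ground $\Sigma$-terms are related by $\sim_\xE$ exactly if they are equal in
$A$, and
\item distinct values are not related by $\sim_\xE$.
\end{enumerate}
It \emph{specifies} $A$ if, in addition, every ground term of a theory sort is
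related to a value.
\end{definition}

The third condition is the value-consistency of~\cite{ANS24}. The additional
condition says that $\xE$ creates no new built-in elements. If $\xM$ is
computable, then $\sim_\xE$ is c.e., so only semicomputable data types can be
weakly specified.

\begin{example}
Let $\Sigma$ consist of a constant $\m o$ and unary symbols $\m a,\m b$. Over
integer arithmetic, take a hidden symbol $\m{it}$ and the following CEs, in which
all variables are logical:
\[
\m{it}(n)\approx\m o~[n\le0],\qquad
\m{it}(n)\approx\m b(\m{it}(n-1))~[n>0],\qquad
\m a(\m{it}(n))\approx\m o~[n=m\cdot m].
\]
They specify the data type presented by the infinitely many equations
$\m a(\m b^{m^2}(\m o))\approx\m o$.
\end{example}

\subsection{Models That Suffice}

Call $\xM$ \emph{Archimedean} if it has a sort whose domain $D\subseteq\RR$
contains $0$ and is closed under $x+1$ and $x-1$, and these two operations and
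$<$ are given by theory terms. The next theorem transfers the hidden sort
construction of Bergstra and Tucker~\cite{BT87} to CE-theories.

\begin{theorem}
\label{thm:positive}
Let $A$ be a semicomputable data type.
\begin{enumerate}
\item Over every Archimedean model, a finite set of unconditional CEs specifies $A$.
\item Over every model, a finite set of conditional CEs weakly specifies $A$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\Sigma=\{f_1,\dots,f_q\}$, let $r_j$ be the arity of $f_j$, and let $r$ be
the largest arity. List the ground terms as $t_0,t_1,\dots$, with repetitions
allowed, so that
$t_n=f_j(t_{\m{arg}_1(n)},\dots,t_{\m{arg}_{r_j}(n)})$ for $j=\m{root}(n)$. Here
$\m{root}$ and the $\m{arg}_i$ are primitive recursive, and $\m{arg}_i(n)<n$ for
$i\le r_j$.

\textbf{1.} There are primitive recursive functions $\m{lhs},\m{rhs}$ such that
the pairs $(t_{\m{lhs}(n)},t_{\m{rhs}(n)})$ are exactly the true ground equations
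of $A$. All variables in this part are logical. We introduce a term symbol on $D$
for each function in the primitive recursive definitions of the functions named
so far. Initial functions and compositions need one CE each, and a recursion
needs two:
\[
F(x,\vec y)\approx G(\vec y)~[x<1],\qquad
F(x,\vec y)\approx H(x-1,F(x-1,\vec y),\vec y)~[x\ge1].
\]
Since $D\subseteq\RR$, these recursions terminate on all of $D$. They define total
functions that extend the intended ones on $\NN$. The same scheme, with $G=0$ and
$H(x,z)=z+1$, defines a map $\m{nat}$ from $D$ onto $\NN$. Let $\varphi_j$ be the
constraint $y=j\land\bigwedge_{i\le r_j}0\le x_i\le x-1$, and add
\begin{align*}
\m{ev}(x)&\approx\m{case}(\m{root}(x),x,\m{arg}_1(x),\dots,\m{arg}_r(x)),\\
\m{case}(y,x,x_1,\dots,x_r)&\approx f_j(\m{ev}(x_1),\dots,\m{ev}(x_{r_j}))
 \quad[\varphi_j]\qquad(1\le j\le q),\\
\m{case}(y,x,x_1,\dots,x_r)&\approx t_0
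 \quad[\neg\varphi_1\land\dots\land\neg\varphi_q],\\
\m{ev}(\m{lhs}(\m{nat}(x)))&\approx\m{ev}(\m{rhs}(\m{nat}(x))).
\end{align*}
The first three lines are a terminating definition by disjoint and exhaustive
cases. So every ground term evaluates to a value or a ground $\Sigma$-term, and
$\m{ev}(n)\sim_\xE t_n$ for $n\in\NN$. The last line then yields all true ground
equations of $A$. Finally, $A$ and $\xM$, with the functions just defined, satisfy
all the CEs. Soundness gives the remaining conditions.

\textbf{2.} Let $R_=(m,n)$ mean $[t_m]=[t_n]$. Let $R_j(n,n_1,\dots,n_{r_j})$ mean
that $t_n$ is the term $f_j(t_{n_1},\dots,t_{n_{r_j}})$. These relations are c.e.,
so a finite logic program over $\m{zero}$ and $\m{suc}$ defines them in its least
Herbrand model~\cite{Llo87}. Add the clauses $\m{Num}(\m{zero})$ and
$\m{Num}(\m{suc}(n))\Leftarrow\m{Num}(n)$, and give every other clause the premise
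$\m{Num}(n)$ for each of its variables $n$. Then add
\begin{align*}
\m{Val}(n,f_j(x_1,\dots,x_{r_j}))&\Leftarrow
 R_j(n,n_1,\dots,n_{r_j}),\m{Val}(n_1,x_1),\dots,\m{Val}(n_{r_j},x_{r_j}),\\
x\approx y&\Leftarrow R_=(m,n),\m{Val}(m,x),\m{Val}(n,y).
\end{align*}
Declare $\m{zero}$ and $\m{suc}$ as term symbols on the sort $\m{Bool}$. Read each
atom $P(\vec t\,)$ as $P(\vec t\,)\approx\m{true}$, and use no logical variables.
All true ground equations of $A$ follow, and there are no new ground terms of the
data sort. To obtain a model, take $A$ and add a copy of $\NN$ to the Booleans.
Interpret $\m{zero}$ and $\m{suc}$ on this copy. Give the predicates of the program
their least Herbrand interpretation on it, and let $\m{Val}(n,x)$ hold exactly if
$n\in\NN$ and $x=[t_n]$. Extend $\m{suc}$ and the theory symbols arbitrarily.
Soundness again gives the remaining conditions.
\end{proof}

Both constructions use an infinite set outside $A$ as a workspace. We show next
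that such a set cannot be avoided.

\section{A Data Type without a Horn Specification}
\label{sec:horn}

This section proves our main result. Let $\Sigma_1$ consist of constants
$\m o,\bot$, unary symbols $\m a,\m b$, and a binary symbol $\m f$.

\begin{theorem}
\label{thm:horn}
There is a semicomputable data type $V$ over $\Sigma_1$ that is not specified by
any finite Horn theory whose hidden sorts are all finite.
\end{theorem}

We obtain $V$ from the term algebra by identifying many terms with $\bot$. The
other terms are arranged in levels, and level $j$ defeats the $j$-th possible
specification. We run that specification on a finite algebra that ends at
level~$j$. If it fails to prove a certain equation there, we make the equation
true in $V$. Otherwise we keep a single random tree at level $j$. A clause can
hold only a bounded number of elements, and we show that the proof can be
rearranged so that it never holds the root of this tree. It is then a proof in $V$
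of a false equation.

\subsection{Candidates and Levels}

\begin{definition}[candidate]
A \emph{candidate} consists of
\begin{itemize}
\item a finite Horn theory $\Gamma$ whose signature contains $\Sigma_1$,
\item a finite non-empty set $D_\tau$ for each hidden sort $\tau$, and
\item a program $\Phi_h$ for each hidden function symbol $h$. Its arguments and
results are ground $\Sigma_1$-terms or elements of the sets $D_\tau$, according to
the sorts of $h$.
\end{itemize}
For $h\in\Sigma_1$ we put $\Phi_h(\vec t\,)=h(\vec t\,)$. The candidate is
\emph{correct} for $A$ if $\Gamma$ specifies $A$ and the hidden carriers of the
initial model can be identified with the sets $D_\tau$ so that every $\Phi_h$ is
total and tracks $h$. Here we put $[u]=u$ for $u\in D_\tau$.
\end{definition}

Suppose that a finite $\Gamma$ with finite hidden sorts specifies $A$. Then some
candidate is correct for $A$. Indeed, name each element of a hidden carrier by a
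ground term. The program $\Phi_h$ searches for a proof that $h$, applied to the
given arguments, equals one of these names or a ground $\Sigma_1$-term. We fix an
effective list $C_0,C_1,\dots$ of all candidates, up to renaming.

Let $\Gamma^\flat$ be obtained from $\Gamma$ by replacing equality with new
predicate symbols $\doteq$, one for each sort, and adding the usual equality
axioms. These are reflexivity, symmetry, transitivity, and compatibility with all
function and predicate symbols. A ground equation $s\approx t$ follows from
$\Gamma$ exactly if $s\doteq t$ can be derived by ground instances of clauses of
$\Gamma^\flat$.

We now define finite sets $X_j\subseteq G_j$ of ground $\Sigma_1$-terms, starting
with $X_0=G_0=\{\m o\}$. Suppose that $X_j$ and $G_j$ are given, and consider the
candidate $C_j$. Let $p$ be the number of predicate symbols of $\Gamma^\flat$. Let
$k\ge2$ bound their arities and the number of distinct subterms in any clause of
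$\Gamma^\flat$. Put
\[
d=3k+1,\qquad K=k^{2^d},\qquad N=2|G_j|+1+\textstyle\sum_\tau|D_\tau|,
\]
and let $\Lambda=\{\m a,\m b\}^L$, where $L$ is least such that
\begin{equation}
\label{eq:size}
|\Lambda|>4^d+p\,(2^{d+1}N)^k\,2^d\,kK .
\end{equation}
These parameters depend on $j$. They are computed without running any program
of~$C_j$.

\begin{definition}[shapes and blocks]
A \emph{shape} of level $j$ is a complete binary tree of height between $1$ and
$d$ whose leaves carry labels from $\Lambda$. For a shape $S$ and $x\in X_j$, the
\emph{block} $S\langle x\rangle$ is the term that has $\m f$ at the inner nodes of
$S$ and $w(x)$ at each leaf labelled $w$. We let $X_{j+1}$ be the set of blocks of
level $j$ whose shape has height $d$, and we let $G_{j+1}$ consist of $G_j$ and all
subterms of members of $X_{j+1}$. Finally, $G=\bigcup_jG_j$.
\end{definition}

The terms in $G_{j+1}\setminus G_j$ are the blocks of level $j$ and the terms
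$w(x)$ with $x\in X_j$ and $1\le|w|\le L$. All members of $X_j$ have the same
height, which is the largest height in $G_j$, and the new terms are higher. Hence
$G$ is decidable, and a block determines its level, its shape and the term $x$.
The set $G$ is closed under subterms. Every term in $G\setminus G_{j+1}$ has a
subterm in $X_{j+1}$.

In Section~\ref{sec:defeat} we define a partial computable function
$j\mapsto T_j$, where $T_j$ is a shape of level $j$ and height $d$. It determines
$V$ as follows.

\begin{definition}[the data type $V$]
A ground $\Sigma_1$-term is \emph{dead} if it is not in $G$, or if it contains a
block of some level $j$ such that $T_j$ is defined and the shape of the block is
not a subtree of $T_j$. Other terms are \emph{live}. The data type $V$ is the
ground term algebra with all dead terms identified.
\end{definition}

The dead terms include $\bot$, are closed under contexts, and form a c.e.\ set. So
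$V$ is well defined and semicomputable. Every $X_j$ has a live member. Indeed,
$\m o$ is live, and if $x\in X_j$ is live, then so is $T_j\langle x\rangle$. If
$T_j$ is undefined, any shape of height $d$ can take its place.

\subsection{Generic Shapes}

In this subsection $j$ is fixed, and blocks and shapes are those of level $j$. We
define a finite algebra $U$ for the function symbols of $C_j$. Its data carrier is
$G_{j+1}\cup\{\bot\}$, and its hidden carriers are the sets $D_\tau$. For a ground
$\Sigma_1$-term $t$, put
\[
\kappa(t)=
\begin{cases}
t&\text{if }t\in G_{j+1},\\
\text{the leftmost subterm of $t$ in }X_{j+1}
 &\text{if $t\notin G_{j+1}$ and such a subterm exists,}\\
\bot&\text{otherwise.}
\end{cases}
\]
Let $\kappa$ be the identity on the sets $D_\tau$, and define
$h^U(\vec u)=\kappa(\Phi_h(\vec u))$. We assume here that the finitely many
computations involved halt. The elements of $U$ that are not blocks are called
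\emph{low}. There are at most $N|\Lambda|$ of them.

A \emph{fact} is an expression $P(u_1,\dots,u_r)$, where $P$ is a predicate symbol
of $\Gamma^\flat$ and the $u_i$ are elements of $U$ of the appropriate sorts. An
\emph{instance} is a clause of $\Gamma^\flat$ with an assignment of elements of $U$
to its variables. Its premises and its conclusion evaluate to facts. It
\emph{mentions} the values in $U$ of all subterms of the clause, so it mentions at
most $k$ elements. The \emph{derivable} facts form the least set closed under all
instances. We compute a linear order on the derivable facts and, for each
derivable fact $\alpha$, an instance $\iota(\alpha)$ with conclusion $\alpha$ whose
premises are derivable and precede $\alpha$.

\begin{definition}[patterns]
A \emph{pattern} is a fact in which some arguments, possibly none, have been
replaced by the symbol $*$. Let $T$ be a shape of height $d$. A block is
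\emph{$T$-good} if its shape is a subtree of $T$, and \emph{$T$-bad} otherwise. The
\emph{$T$-pattern} of a fact is obtained by replacing each argument that is a
$T$-bad block by $*$. For a pattern $\pi$, let $\alpha_T(\pi)$ be the first
derivable fact with $T$-pattern $\pi$, if there is one. Let $\xF(\pi)$ be the set of
all the facts $\alpha_T(\pi)$, as $T$ ranges over the shapes of height $d$.
\end{definition}

If $T_j=T$, then facts with the same $T$-pattern make the same statement about
$V$, so a proof may replace any of them by the first one. The next lemma bounds the
number of possible replacements independently of $|\Lambda|$.

\begin{lemma}
\label{lem:few}
For every pattern $\pi$ we have $|\xF(\pi)|\le K$.
\end{lemma}

\begin{proof}
List, in order, the derivable facts that arise from $\pi$ by replacing each $*$
with a block. For such a fact $\alpha$, let $\m{sh}(\alpha)$ be the set of shapes
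of the inserted blocks. It has at most $k$ members.

Suppose that $\alpha_T(\pi)$ exists. Then all blocks shown in $\pi$ are $T$-good.
So $\alpha_T(\pi)$ is the first fact $\alpha$ in the list such that
$\m{sh}(\alpha)$ contains no subtree of $T$. The following search finds it. Start
with $Z=\varnothing$, and take the first $\alpha$ in the list with
$\m{sh}(\alpha)\cap Z=\varnothing$. If $\m{sh}(\alpha)$ contains a subtree of $T$,
add one such subtree to $Z$ and repeat. Otherwise return $\alpha$.

The set $Z$ contains only subtrees of $T$, so the search never passes
$\alpha_T(\pi)$. It grows in every repetition, and $T$ has fewer than $2^d$ inner
nodes. So the search returns $\alpha_T(\pi)$ after fewer than $2^d$ additions. The
result is determined by $\pi$ and the sequence of additions, and each addition is
one of at most $k$ possibilities. Hence
$|\xF(\pi)|\le1+k+\dots+k^{2^d-1}\le K$.
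\end{proof}

The \emph{labels} of a block are the leaf labels of its shape.

\begin{definition}[generic shape]
A shape $T$ of height $d$ is \emph{generic} if its leaves have pairwise distinct
labels and the following holds. Let $\pi$ be a pattern whose blocks are all
$T$-good, let $\alpha\in\xF(\pi)$, and let $y$ be a $T$-good block mentioned by
$\iota(\alpha)$. Then all but at most $k$ labels of $y$ are labels of blocks
of~$\pi$.
\end{definition}

\begin{lemma}
\label{lem:generic}
A generic shape exists.
\end{lemma}

\begin{proof}
Choose the $2^d$ labels of $T$ independently and uniformly from $\Lambda$. Two of
them coincide with probability at most $4^d/|\Lambda|$.

A \emph{scheme} is an expression $P(e_1,\dots,e_r)$ in which each $e_i$ is a low
element, the symbol $*$, or a pair $(x,\mu)$. Here $x\in X_j$, and $\mu$ is an inner
node of the complete binary tree of height $d$. Replacing each pair $(x,\mu)$ by
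$T|_\mu\langle x\rangle$ turns a well-sorted scheme into a pattern. Every pattern
whose blocks are all $T$-good arises in this way. The number of schemes is at most
\[
p\,(N|\Lambda|+1+2^d|X_j|)^k\le p\,(2^{d+1}N|\Lambda|)^k .
\]

Fix a scheme, and call a leaf \emph{covered} if it lies below one of the nodes of
the scheme. Fix also an inner node $\nu$ with at least $k+1$ uncovered leaves below
it. Condition on the labels of the covered leaves. They determine the pattern
$\pi$, and hence the blocks mentioned by the instances $\iota(\alpha)$ with
$\alpha\in\xF(\pi)$. By Lemma~\ref{lem:few} there are at most $kK$ such blocks. So
the event that $T|_\nu$ is the shape of one of them has probability at most
$kK|\Lambda|^{-k-1}$.

If $T$ has distinct labels and is not generic, then this event occurs for some
scheme and some $\nu$. Therefore $T$ fails to be generic with probability at most
\[
\frac{4^d}{|\Lambda|}+p\,(2^{d+1}N|\Lambda|)^k\cdot2^d\cdot\frac{kK}{|\Lambda|^{k+1}},
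\]
which is less than $1$ by~\eqref{eq:size}.
\end{proof}

\subsection{Defeating Every Candidate}
\label{sec:defeat}

To compute $T_j$, run the programs of $C_j$ on all arguments from the carriers of
$U$. If one of these computations diverges, $T_j$ is undefined. Otherwise compute
$U$ and its derivable facts, and distinguish two cases.
\begin{description}
\item[Case 1.] There is a block $y$ of level $j$, with a shape of height $1$, such
that $y\doteq\bot$ is not derivable. Take the first such $y$. Let $T_j$ be a shape
of height $d$ for which $y$ is $T_j$-bad. For instance, give all leaves one label
that differs from the left label of $y$.
\item[Case 2.] There is no such block. Let $T_j$ be the first generic shape. It
exists by Lemma~\ref{lem:generic}, and it is found by a finite search.
\end{description}
This completes the definition of $V$.

Suppose that $T=T_j$ is generic. The \emph{weight} of a fact is the total number of
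distinct labels of the $T$-good blocks among its arguments. The weight of an
instance is defined in the same way from the elements it mentions. Put
\[
\theta=2^d-4^k .
\]
In binary, $\theta$ consists of $k+1$ ones followed by $2k$ zeros. So every integer
$n$ with $\theta\le n<2^d$ has at least $k+1$ ones in binary.

\begin{lemma}[transfer]
\label{lem:transfer}
Suppose that $C_j$ is correct for $V$ and that $T=T_j$ is generic. Let $I$ be the
initial model of its theory, with $\doteq$ read as equality. If a derivable fact
$P(u_1,\dots,u_r)$ has weight less than $\theta$, then $P([u_1],\dots,[u_r])$ holds
in $I$.
\end{lemma}

\begin{proof}
We first note that
\begin{equation}
\label{eq:kappa}
[\kappa(t)]=[t]\quad\text{unless $\kappa(t)$ is a $T$-good member of $X_{j+1}$.}
\end{equation}
This is trivial when $\kappa(t)=t$. In the second case of the definition of
$\kappa$, a $T$-bad block $\kappa(t)$ is dead, and so is the term $t$ that contains
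it. In the third case $t\notin G$, so $t$ is dead as well.

We use induction along the order of the derivable facts. Let $\beta$ be derivable
with weight less than $\theta$. Let $\pi$ be its $T$-pattern, and put
$\alpha=\alpha_T(\pi)$. Then $\alpha$ is $\beta$ or precedes it. All $T$-bad blocks
are dead, so $\alpha$ and $\beta$ have the same image in $I$. It suffices to show
that the image of $\alpha$ holds.

Let $n$ be the weight of $\iota(\alpha)$. This instance mentions at most $k$ good
blocks. By genericity, each of them has at most $k$ labels that are not labels of
blocks of $\pi$. Thus $n<\theta+k^2\le2^d$. Since the labels of $T$ are distinct,
the label sets of two good blocks are nested or disjoint, and their sizes are powers
of two. So $n$ is a sum of at most $k$ powers of two, and it has at most $k$ ones in
binary. It follows that $n<\theta$.

In particular, $\iota(\alpha)$ mentions no $T$-good member of $X_{j+1}$, since such
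a block has $2^d$ labels. Consider a subterm $h(\vec s\,)$ of the clause, and let
$\vec u$ be the values of $\vec s$ in the instance. By~\eqref{eq:kappa} and the
correctness of $C_j$,
\[
[h^U(\vec u)]=[\kappa(\Phi_h(\vec u))]=[\Phi_h(\vec u)]=h^I([\vec u]).
\]
Hence $u\mapsto[u]$ maps $\iota(\alpha)$ to an instance of the same clause in $I$.
The premises of $\iota(\alpha)$ precede $\beta$ and have weight at most $n<\theta$.
Their images hold by the induction hypothesis. As $I$ satisfies $\Gamma^\flat$, the
image of $\alpha$ holds too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:horn}]
Suppose that $V$ has such a specification. Then some candidate $C_j$ is correct for
$V$. Its programs are total, so $T_j$ is defined.

In Case 1 the block $y$ is dead, so $y\approx\bot$ follows from $\Gamma$. Evaluate a
ground derivation of $y\doteq\bot$ from $\Gamma^\flat$ in $U$. The terms $y$ and
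$\bot$ evaluate to themselves. So the fact $y\doteq\bot$ is derivable, contrary to
the choice of $y$.

In Case 2 take a live $x\in X_j$ and a subtree $S$ of $T_j$ of height $1$. The block
$y=S\langle x\rangle$ is live. The fact $y\doteq\bot$ is derivable, and its weight is
$2<\theta$. By Lemma~\ref{lem:transfer} we have $[y]=[\bot]$ in $V$, so $y$ is dead.
This is again a contradiction.
\end{proof}

\begin{corollary}[the Bergstra--Tucker problem]
There is a semicomputable data type that has no finite conditional equational
specification with hidden functions and without hidden sorts.
\end{corollary}

\begin{corollary}
\label{cor:finite}
Let $\xM$ be finite. If $\xE$ weakly specifies $V$ over $\xM$, then some theory sort
has infinitely many $\sim_\xE$-classes. In particular, $V$ has no specification
over $\xM$.
\end{corollary}

\begin{proof}
In each member of $\xE$, replace the logical variables by values in all ways that
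satisfy the constraint. Add the finitely many equations that describe the calculation
steps. The result is a finite Horn theory whose provable ground equality is
$\sim_\xE$. Its hidden sorts are the theory sorts, so Theorem~\ref{thm:horn} applies.
\end{proof}

\section{A Data Type without a First-Order Specification}
\label{sec:fo}

We now give up hidden predicates and allow arbitrary first-order axioms. The example
of this section also lets us treat infinite underlying models.

\subsection{Marker Systems}

Let $\Sigma_0$ consist of a constant $\m o$ and unary symbols $\m a,\m b$. We write
terms as words, and the \emph{size} $|t|$ is the number of unary symbols in $t$.

\begin{definition}[marker system]
The $n$-th \emph{marker} is the term $\ell_n=\m a\m b^{2^n}\m o$. A \emph{marker
system} is a partial function $\rho$ from $\NN$ to ground terms with
$|\rho(n)|\le n$. It stands for the ground rewrite rules $\ell_n\to\rho(n)$, and
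$W_\rho$ is the data type presented by these rules. An index $n$ and its marker are
\emph{free} if $\rho(n)$ is undefined.
\end{definition}

A ground term contains at most one occurrence of a marker, and each rule decreases
size. So every term has a unique $\rho$-normal form, and we identify $W_\rho$ with the
set of normal forms. If $\ell_n$ is free, then every term $w\ell_n$ is a normal form.

\begin{lemma}
\label{lem:switch}
Let $\rho$ be a marker system with infinite domain. Every first-order
$\Sigma_0$-sentence $\psi$ that holds in $W_\rho$ has a model in which some equation
$\ell_n\approx\rho(n)$ fails.
\end{lemma}

\begin{proof}
Write $W=W_\rho$. We view a $\Sigma_0$-algebra as a multigraph, with a labelled edge
from $x$ to $c(x)$ for each element $x$ and each $c\in\{\m a,\m b\}$. Paths and cycles
may traverse edges in either direction.

\emph{Short cycles.} In $W$, the $\m a$-edge that leaves $\m b^{2^n}\m o$, for $n$ in
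the domain of $\rho$, ends in a term of size at most $n$. Call it the $n$-th back edge.
The other edges increase size by one and form a tree. So every cycle has a back edge;
let $n$ be the largest index of one. Suppose $n\ge1$. The target of this edge, and the
endpoints of all back edges of smaller index, have size at most $2^{n-1}$. The rest of
the cycle starts at size $2^n$, so it has at least $2^{n-1}$ edges. Hence every cycle
of length $r$ passes through some $\m b^i\m o$ with $i\le2r$.

\emph{A switch that preserves $\psi$.} For distinct elements $x,y$ of an algebra $B$,
let $B[x,y]$ be the algebra obtained by exchanging the values of $\m b$ at $x$ and $y$.
There is a formula $\psi'(x,y)$ that holds in $B$ exactly if $B[x,y]\models\psi$.

Expand $W$ by a predicate $Q$ for $\{\m b^i\m o\mid i\in\NN\}$. By the
Ehrenfeucht--Mostowski theorem~\cite{EM56,Hod93}, there is an elementary extension
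$W^*$ with distinct elements $u_q$ $(q\in\QQ)$ satisfying $Q$, such that every order
automorphism of $\QQ$ extends to an automorphism of $W^*$. Automorphisms fix $W$
pointwise, because its elements are named by terms. For each $r$, the statement about
cycles above is first-order. So the multigraph induced on $W^*\setminus W$ is a forest.

Let $e_q$ be the $\m b$-edge that leaves $u_q$. As $\m b$ is injective, both of its
endpoints are moved by automorphisms, so $e_q$ lies in the forest. The automorphisms act
transitively on the unordered pairs of these edges. So either they all lie in different
trees, or they lie in one tree at a constant distance from each other. Removing $e_0$
splits its tree into two halves. If both halves contained edges $e_q$ and $e_{q'}$, these
would be farther from each other than from $e_0$. Thus one half, with vertex set $H_0$,
contains no edge $e_q$.

Let $\eta$ be an automorphism with $\eta(u_q)=u_{q+1}$ for all $q$, and put
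$H_1=\eta(H_0)$. This is a half at $e_1$ that contains no edge $e_q$. The half $H_0$
together with $e_0$ is connected and avoids the edge $e_1$. If it met $H_1$, it would lie
inside $H_1$, which does not contain $e_0$. So $H_1$ is disjoint from $H_0$ and from the
endpoints of $e_0$. Symmetrically, $H_0$ contains no endpoint of $e_1$.

Let $\chi$ be the permutation that is $\eta$ on $H_0$, is $\eta^{-1}$ on $H_1$, and is the
identity elsewhere. An edge other than $e_0$ that touches $H_0$ has both endpoints in
$H_0\cup W$, so $\chi$ acts on it as $\eta$ does. The corresponding statement holds for
$e_1$, $H_1$ and $\eta^{-1}$. Hence $\chi$ permutes the edges other than $e_0$ and $e_1$,
preserving their labels. It maps $e_0$ and $e_1$ to the pairs $(u_0,\m b(u_1))$ and
$(u_1,\m b(u_0))$, in some order. So $\chi$ is a $\Sigma_0$-isomorphism from $W^*$ to
$W^*[u_0,u_1]$, and $\psi'(u_0,u_1)$ holds. By elementarity there are $i<j$ such that
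$B=W[\m b^i\m o,\m b^j\m o]$ satisfies $\psi$.

\emph{A failing equation.} For $m>i$, the term $\m b^m\m o$ denotes in $B$ the normal form
$\m b^{m+j-i}\m o$. For large $n$, the number $2^n+j-i$ is not a power of two, so $\ell_n$
denotes a normal form of size greater than $2^n$. On the other hand, each operation of $B$
either increases size by at most one or returns an element of size at most $j+1$. So
$\rho(n)$ denotes an element of size at most $n+j+1$. Therefore $\ell_n\approx\rho(n)$
fails in $B$ for all large $n$ in the domain of $\rho$.
\end{proof}

\subsection{Eliminating Hidden Functions}

A free marker behaves like a variable, because we may still decide to equate it with any
small term. We use this to force hidden functions to be given by terms.

\begin{theorem}
\label{thm:rigid}
There is a partial computable marker system $\rho$, with infinite domain and infinitely
many free indices, such that every computable operation on $W_\rho$ is a term operation.
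\end{theorem}

\begin{proof}
List the partial computable functions $\Phi_e$ from tuples of ground terms to ground terms,
each with a given arity $k\ge1$. We build $\rho$ as the union of finite marker systems
$\varnothing=\rho_0\subseteq\rho_1\subseteq\cdots$ by a finite injury construction. At each
stage, every $e$ is either \emph{waiting} or \emph{done}, and it has a bound $B_e$.
Initially every $e$ is waiting and $B_e=0$.

\emph{Construction.} A \emph{witness} for $e$ at stage $s$ consists of distinct indices
$n_1,\dots,n_k$ and terms $x_1,\dots,x_k$ such that
\begin{itemize}
\item each $n_i$ is free in $\rho_s$, with $B_e<n_i\le s$ and $|x_i|\le n_i$, and
\item $\Phi_e(\ell_{n_1},\dots,\ell_{n_k})$ and $\Phi_e(x_1,\dots,x_k)$ halt within $s$
steps, and their results have different normal forms under
$\rho_s\cup\{n_i\mapsto x_i\mid i\le k\}$.
\end{itemize}
If no waiting $e\le s$ has a witness, put $\rho_{s+1}=\rho_s$. Otherwise the least such $e$
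\emph{acts}, as follows. We add the pairs $n_i\mapsto x_i$ of its first witness to $\rho_s$
and declare $e$ done. We choose a number $m$ larger than $s$, than all current bounds, and
than the sizes of the two normal forms. Every $e'>e$ becomes waiting, with $B_{e'}=m$.

\emph{Free indices.} Once all $e'<e$ have stopped acting, $e$ acts at most once. So every $e$
acts finitely often. If there are only finitely many actions, almost all indices are free.
Otherwise, given $s$, take the least $e$ that acts after stage $s$, and consider its last
action. The number $m>s$ chosen then is free at that time. All later actions are by indices
$e'>e$, so they use markers above $m$. Hence infinitely many indices are free in $\rho$.

\emph{Substitution for markers.} Suppose that $\Phi=\Phi_e$ tracks an operation on $W_\rho$.
Consider the stages after the last action of any $e'<e$. At the first of them $e$ is waiting,
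and $B_e$ has its final value. If $e$ acted at one of them, the two distinct normal forms would
remain normal forever, although $[\ell_{n_i}]=[x_i]$ for all $i$. This is impossible, since
$\Phi$ tracks an operation. So $e$ has no witness at any large stage.

Let $\vec n$ be a tuple of distinct free indices above $B_e$. Write the $\rho$-normal form of
$\Phi(\ell_{n_1},\dots,\ell_{n_k})$ as $p_{\vec n}(\ell_{n_1},\dots,\ell_{n_k})$. Here
$p_{\vec n}(z_1,\dots,z_k)$ is either a term $wz_i$ or a ground normal form that contains none
of the $\ell_{n_i}$. The absence of witnesses implies, whenever $|x_i|\le n_i$ for all $i$,
that
\begin{equation}
\label{eq:subst}
\Phi(\vec x)\text{ and }p_{\vec n}(\vec x)\text{ have the same normal form under }
\rho'=\rho\cup\{n_i\mapsto x_i\mid i\le k\}.
\end{equation}

Fix a free marker $\ell_c$, and apply~\eqref{eq:subst} to $\vec x=(\ell_c,\dots,\ell_c)$, for
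tuples with $\min\vec n\ge|\ell_c|$. Then $p_{\vec n}(\vec x)$ is a $\rho'$-normal form, so
$|p_{\vec n}|\le|\Phi(\ell_c,\dots,\ell_c)|$. There are finitely many terms of this size. Hence
a single term $p$ equals $p_{\vec n}$ for tuples $\vec n$ with arbitrarily large minimum.

Now let $\vec x$ be arbitrary. Choose such a tuple with minimum at least $|\Phi(\vec x)|$,
$|p(\vec x)|$ and all $|x_i|$. Rewriting decreases size, so the new rules of $\rho'$ are not used
in normalizing $\Phi(\vec x)$ or $p(\vec x)$. By~\eqref{eq:subst} these terms are equal in
$W_\rho$. Thus $\Phi$ tracks the term operation $p$.

\emph{Infinite domain.} A term operation is constant or takes infinitely many values, as one sees
by applying it to free markers. If the domain of $\rho$ were finite, $W_\rho$ would be computable.
It would then have a computable operation with exactly two values, a contradiction.
\end{proof}

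From now on $W$ is the data type $W_\rho$ of Theorem~\ref{thm:rigid}. It is semicomputable because
$\rho$ is partial computable. A model of a first-order theory is \emph{initial} if it has exactly
one homomorphism to each model of the theory.

\begin{theorem}
\label{thm:fo}
Let $\Gamma$ be a finite set of first-order sentences with equality, over a one-sorted signature of
function symbols that contains $\Sigma_0$. Then $\Gamma$ has no initial model whose
$\Sigma_0$-reduct is isomorphic to $W$.
\end{theorem}

\begin{proof}
Suppose that $I$ is such a model. Homomorphisms preserve ground equations, so a ground equation
holds in $I$ exactly if it follows from $\Gamma$. Each hidden operation of $I$ is therefore
computable by proof search. By Theorem~\ref{thm:rigid} it is a term operation; for hidden constants
this is immediate. Replace the hidden symbols in $\bigwedge\Gamma$ by the corresponding terms. The
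result is a $\Sigma_0$-sentence $\psi$ that holds in $W$. Every model of $\psi$ expands, by the same
terms, to a model of $\Gamma$. So it satisfies all ground equations of $W$, which contradicts
Lemma~\ref{lem:switch}.
\end{proof}

\begin{remark}
The exclusion of predicates is necessary here. The elements $\m b^n\m o$ of $W$ are pairwise
distinct. So the clauses in the proof of Theorem~\ref{thm:positive}(2) specify $W$ when $\m o$ and
$\m b$ take the place of $\m{zero}$ and $\m{suc}$. Without hidden sorts, Horn clauses are thus strictly
more expressive than conditional equations. By Theorem~\ref{thm:horn} they still miss some
semicomputable data types.
\end{remark}

\subsection{Saturated Underlying Models}

In the proof of Theorem~\ref{thm:positive}(1), the function $\m{ev}$ maps built-in values onto the
data type. Every specification of $W$ needs a function of this kind. Call a term $g(\vec z\,)$ of the
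data sort \emph{unbounded} if its variables have theory sorts and its instances $g(\vec v)$, for tuples
$\vec v$ of values, lie in infinitely many $\sim_\xE$-classes.

\begin{lemma}
\label{lem:unbounded}
If $\xE$ specifies $W$ over a computable model $\xM$, then there is an unbounded term.
\end{lemma}

\begin{proof}
The ground terms modulo $\sim_\xE$ form a CE-algebra $I$ that satisfies $\xE$. Its data part is $W$ and
its theory part is $\xM$. Let $h$ be a term symbol with $n$ arguments of the data sort. Fixing values
$\vec v$ for its other arguments gives a function $h_{\vec v}$ on $W^n$. This function is computable,
since $\sim_\xE$ is c.e.

If the result of $h$ has the data sort, then $h_{\vec v}$ is defined by a $\Sigma_0$-term
$p_{h,\vec v}$. We choose equal terms for equal operations, and $h$ itself if $h\in\Sigma_0$. If the
result has a theory sort, then $h_{\vec v}$ is constant. Otherwise, comparing its result with a fixed
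value would give a computable operation on $W$ with exactly two values. In this case $p_{h,\vec v}$
denotes the constant value.

Suppose that no term is unbounded. Let $\vec u$ and $\vec u'$ be $n$-tuples made of $2n$ distinct free
markers. A term operation is determined by its values at $\vec u$ and $\vec u'$. Indeed, if they agree,
the operation is constant. If they differ, the first has the form $wu_i$, and the operation is $wz_i$.
The terms $h(\vec z,\vec u)$ and $h(\vec z,\vec u')$ are not unbounded. So each $h$ whose result has the
data sort has only finitely many terms $p_{h,\vec v}$.

For any $\Sigma_0$-algebra $B$, let $B'$ be the CE-algebra with data part $B$ and theory part $\xM$ in
which $p_{h,\vec v}$ interprets $h_{\vec v}$. Then $W'=I$. Take a term $s$ and an assignment $\gamma$ of
values to all its variables of theory sorts. Working from the leaves up, perform the calculations and
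replace each $h_{\vec v}$ by $p_{h,\vec v}$. This gives a value or a $\Sigma_0$-term $s^\gamma$, which
agrees with $s\gamma$ in every $B'$. By induction on $s$, if $s$ has the data sort, then only finitely
many terms $s^\gamma$ arise.

Apply this translation to each member of $\xE$ and each $\gamma$ that satisfies its constraint. Replace
equations between values by their truth values, and quantify the remaining variables universally. Only
finitely many $\Sigma_0$-sentences arise. Their conjunction $\psi$ holds in $B$ exactly if $B'$ satisfies
$\xE$. So $\psi$ holds in $W$, and by soundness each of its models satisfies all ground equations of $W$.
This contradicts Lemma~\ref{lem:switch}.
\end{proof}

\begin{theorem}
\label{thm:saturated}
No finite set of conditional CEs specifies $W$ over a computable $\omega$-saturated model.
\end{theorem}

\begin{proof}
Suppose that $\xE$ does, and let $g(\vec z\,)$ be unbounded. Let $P$ be the finite set of values that
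occur in $\xE$ or in $g$. For each tuple $\vec v$ of values, take a finite derivation of
$g(\vec v)\sim_\xE t$ with $t$ a ground $\Sigma_0$-term.

This derivation contains finitely many values, calculation steps and instantiated constraints. It remains
a derivation under any sort-preserving replacement of its values that fixes $P$ and keeps those steps
correct and those constraints true. Hence there is an existential formula $\xi_{\vec v}(\vec z\,)$ with
parameters in $P$ that holds of $\vec v$, and such that $g(\vec v')\sim_\xE t$ whenever
$\xi_{\vec v}(\vec v')$ holds.

No tuple satisfies all the formulas $\neg\xi_{\vec v}$. By $\omega$-saturation, finitely many of the
$\xi_{\vec v}$ cover all tuples. So $g$ is not unbounded, a contradiction.
\end{proof}

\begin{example}
Theorem~\ref{thm:saturated} applies to a countable set with equality and to $(\QQ,<)$. It also applies to
$\QQ\times\ZZ$ with the lexicographic order, successor and predecessor, which is the countable saturated
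model of the theory of $(\ZZ,<,+1,-1)$. These last two models satisfy the same first-order sentences. Yet
every semicomputable data type has an unconditional specification over $\ZZ$, while $W$ has not even a
conditional one over $\QQ\times\ZZ$.
\end{example}

\section{Related Work}
\label{sec:related}

Logically constrained rewriting in the form used here is due to Kop and Nishida~\cite{KN13}. Constrained
equations with explicit logical variables, CE-algebras and value-consistency come from~\cite{ANS24}. That
paper studies the consequences of a given theory, whereas we study which algebras have a finite theory.

Bergstra and Tucker classified specification methods by computability. Besides the results of~\cite{BT87}
quoted in the introduction, they proved that finite conditional specifications with hidden functions
capture the cosemicomputable data types under final semantics~\cite{BT83}. Theorem~\ref{thm:horn} shows that
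the dual statement for initial semantics is false.

The closest earlier results are the equational counterexamples of Kasymov~\cite{Kas87} and
Khoussainov~\cite{Kho98}. They were extended to semigroups by Hirschfeldt and Khoussainov~\cite{HK12}, and to
groups and algebras over fields by Khoussainov and Miasnikov~\cite{KM14}. The common argument shows that every
effective expansion of the example is residually finite. A finite equational specification would then make
its word problem decidable. From this work we take the idea of collapsing a c.e.\ set of terms to a point.
Lemma~\ref{lem:transfer} replaces the preservation of equations under quotients. It carries a proof from a
finite algebra back to the infinite one, and so it applies to clauses with premises and predicates.

Several of our tools are classical. Complete binary trees were used against programs with few registers by
Paterson and Hewitt~\cite{PH70}, and finitely generated algebras that trap such programs were studied by
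Urzyczyn~\cite{Urz81}. A Horn clause can also guess elements and apply hidden functions, which is why we need
random labels. Lemma~\ref{lem:few} is an ordered form of the branching construction of representative
families~\cite{Mon85}. Theorem~\ref{thm:rigid} uses the finite injury method (see~\cite{Soa87}), and it belongs
to the study of computable functions on c.e.\ equivalence relations, for which see Ershov~\cite{Ers71}.

\section{Conclusion}
\label{sec:conclusion}

We have shown that finite conditional specifications with hidden functions do not capture the semicomputable
data types. Adding hidden predicates and finite sorts does not help, and neither does replacing conditional
equations by first-order axioms. Built-in integers therefore enlarge the class of data types that finite
theories specify, in a way that these classical devices cannot reproduce.

Two questions remain open. Our conditions on the underlying model separate the Archimedean models from the
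computable saturated ones, but they do not characterize the models over which every semicomputable data type
has a specification. Also, $V$ and $W$ are built by diagonalization, and we do not know whether a finitely
generated group or semigroup can play the same role.

\end{document}
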